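\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbf H^{2,n}}
\newcommand{\bHn}{\partial_\infty\Hn}
\newcommand{\Hd}{\mathbf H^2}
\newcommand{\bHd}{\partial_\infty\Hd}
\newcommand{\RP}{\mathbf P(\R^2)}
\newcommand{\G}{\mathsf G}
\newcommand{\T}{\mathsf T}
\newcommand{\MH}{\mathcal M(n)}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bq}{\mathbf q}
\newcommand{\bb}{\mathrm b}
\newcommand{\dd}{\mathrm d}
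\newcommand{\scal}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\title[Quasiperiodic surfaces: a short proof]{A short proof of the characterisation of quasiperiodic surfaces in pseudo-hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Labourie and Toulisse proved that five properties of a complete maximal surface in $\Hn$ are equivalent: quasiperiodicity, uniformly negative curvature, Gromov hyperbolicity, biLipschitz uniformisation, and quasisymmetry of the limit curve. We give a short proof of this theorem, and of the quasisymmetric extension of the uniformisation. The proof rests on a differential inequality along one geodesic and on a four point inequality at infinity. It uses neither the asymptotic Plateau problem nor the regularity theory of quasisymmetric maps.
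\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Labourie and Toulisse \cite{LT} describing which complete maximal surfaces in pseudo-hyperbolic space are bounded by quasicircles.

Let $E$ be a real vector space carrying a quadratic form $\bq$ of signature $(2,n+1)$, with polar form $\scal{\cdot,\cdot}$, and let $\G=\mathsf{SO}_0(\bq)$. The negative lines of $E$ form the \emph{pseudo-hyperbolic space} $\Hn$, which inherits from the quadric $\{\bq=-1\}$ a metric of signature $(2,n)$ and curvature $-1$. The isotropic lines form its boundary $\bHn$, the \emph{Einstein Universe}.

A \emph{complete maximal surface} is a connected immersed surface $\Sigma$ in $\Hn$ with zero mean curvature, whose induced metric $g$ is Riemannian and complete. We write $K$ for the curvature of $g$. The \emph{limit curve} $\partial_\infty\Sigma$ is the set of accumulation points of $\Sigma$ in $\bHn$. The two extreme examples are the totally geodesic hyperbolic planes and the flat \emph{Barbot surfaces}, which are orbits of diagonal subgroups of $\G$.

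\begin{theo}{\sc[Curvature rigidity]}\label{theo:rigidity}
Every complete maximal surface satisfies $-1\leq K\leq 0$. If $K$ vanishes somewhere, the surface is a Barbot surface.
\end{theo}

The upper bound is due to Cheng \cite{Cheng}. The pointwise rigidity is due to Bonsante and Schlenker \cite{BS} for $n=1$, and to Labourie and Toulisse in general.

Let $\MH$ be the space of pointed complete maximal surfaces, with the topology of smooth convergence on compact sets. A surface $\Sigma$ is \emph{quasiperiodic} if no sequence $g_k(x_k,\Sigma)$, with $g_k$ in $\G$ and $x_k$ in $\Sigma$, converges in $\MH$ to a pointed Barbot surface. The equivalence of the first five items below is the main theorem of \cite{LT}. Quasisymmetric maps are defined in paragraph \ref{ss:qs}.

\begin{theo}{\sc[Quasiperiodic surfaces]}\label{theo:main}
For a complete maximal surface $\Sigma$ in $\Hn$, the following properties are equivalent:
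\begin{enumerate}
\item\label{it:QP} $\Sigma$ is quasiperiodic,
\item\label{it:K} $K\leq -c$ for some positive constant $c$,
\item\label{it:GH} $(\Sigma,g)$ is Gromov hyperbolic,
\item\label{it:BL} $\Sigma$ is conformal to $\Hd$, and its uniformisations are biLipschitz,
\item\label{it:QS} some quasisymmetric map from $\RP$ to $\bHn$ has image $\partial_\infty\Sigma$,
\item\label{it:FP} there is a constant $C$ such that any vectors $v_1,\ldots,v_4$ representing four distinct points of $\partial_\infty\Sigma$ satisfy the \emph{four point inequality}
\begin{equation}\label{eq:four}
\vert\scal{v_1,v_3}\scal{v_2,v_4}\vert\leq C\big(\vert\scal{v_1,v_2}\scal{v_3,v_4}\vert+\vert\scal{v_1,v_4}\scal{v_2,v_3}\vert\big)\ .
\end{equation}
\end{enumerate}
\end{theo}

The last item is a by-product of our proof. It is an analogue of Ahlfors' criterion for quasicircles in the plane \cite{Ahlfors}. We also recover the second main result of \cite{LT}, with constants independent of $n$.

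\begin{theo}{\sc[Extension of uniformisation]}\label{theo:ext}
Given $c>0$ and $A>1$, there is $B>1$ with the following property. If a complete maximal surface $\Sigma$ satisfies $K\leq -c$, then every uniformisation $\Hd\to\Sigma$ extends continuously to $\Hd\cup\bHd$, and its boundary value is an $(A,B)$-quasisymmetric homeomorphism onto $\partial_\infty\Sigma$.
\end{theo}

Theorem \ref{theo:main} has predecessors in \cite{BS}, for $n=1$, and in the work of Benoist and Hulin on affine spheres \cite{BeH}. Several parts of \cite{LT} have since been extended. Dai and Li \cite{DL} relate items \eqref{it:K} and \eqref{it:BL} to the boundedness of a quartic differential. Mazzoli and Viaggi \cite{MV} generalise the sharp gradient bound for horofunctions. Moriani and Trebeschi \cite{MT}, then Moriani, Rungi and Trebeschi \cite{MRT}, prove higher dimensional versions of Theorem \ref{theo:rigidity} and of the implication from \eqref{it:GH} to \eqref{it:K}. We know of no other proof, for general $n$, of the equivalence with \eqref{it:QS} or of Theorem \ref{theo:ext}.

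That equivalence accounts for most of the length of the original proof. It relies on the solution of the asymptotic Plateau problem in \cite{LTW}, on equicontinuity and H\"older estimates for quasisymmetric maps, on the dynamics of $\G$ on semi-positive loops, on a barycenter map, and on the sharp bound for horofunctions. We use none of these. Our main tool is the following estimate, whose proof takes one page.

\begin{theo}{\sc[Gromov products]}\label{theo:gromov}
Let $\Sigma$ be a complete maximal surface with $K\leq -c\leq 0$. Let $x$, $y$, $z$ be points of $\Sigma$, represented by vectors on which $\bq=-1$. Then
\[
\left\vert\frac{\scal{y,z}}{\scal{y,x}\scal{x,z}}\right\vert\leq 10\ .
\]
Moreover, this ratio is at least $c$ when $x$ lies on the geodesic of $\Sigma$ between $y$ and $z$.
\end{theo}

This ratio was studied by Glorieux and Monclair \cite{GM}, and in \cite{LT} such bounds are obtained by compactness, with inexplicit constants. Here we differentiate the coordinates of $y$ in a frame moving along the geodesic. This is close in spirit to Epstein's treatment of surfaces with small principal curvatures in $\mathbf H^3$ \cite{Epstein}.

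Two further shortcuts complete the proof. The continuity of the boundary map comes from the subtraction argument by which a boundary Harnack inequality gives uniqueness of Martin kernels, compare \cite{AS}. In the converse direction, quasisymmetry implies inequality \eqref{eq:four}, which passes to limits and fails at the four vertices of a Barbot surface.

We keep from \cite{LT} the Bochner argument for Theorem \ref{theo:rigidity}, the passage to a Barbot limit, the use of the Schwarz lemma, and the expression of the cross-ratio through Gromov products. No result of \cite{LT} or \cite{LTW} is assumed. Besides textbook Riemannian geometry, we use the maximum principles of Omori and Hopf, Schauder estimates, the Ahlfors--Yau Schwarz lemma and the Morse lemma.

\subsection{Description of the paper}
\begin{enumerate}
\item Section \ref{s:ein} expresses positivity of a quadruple by an inequality, and deduces the four point inequality for quasisymmetric maps.
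\item Section \ref{s:max} contains the standard material on maximal surfaces, with proofs, including Theorem \ref{theo:rigidity}.
\item Section \ref{s:gromov} proves Theorem \ref{theo:gromov}.
\item Section \ref{s:ext} deduces Theorem \ref{theo:ext}.
\item Section \ref{s:char} proves Theorem \ref{theo:main}.
\item The appendix derives the Bochner formula with our sign conventions.
\end{enumerate}

\section{Positivity and quasisymmetric maps}\label{s:ein}

We recall the definitions of \cite{LT} and turn them into inequalities. Throughout the paper we write
\[
\delta(v,w)=-\scal{v,w}\ ,
\]
and $\vert v\vert=\vert\bq(v)\vert^{1/2}$ for a vector $v$ of a definite subspace.

\subsection{Positive quadruples}
A triple in $\bHn$ is \emph{positive} if it spans a space of signature $(2,1)$. Its points are then pairwise non-orthogonal. Given non-orthogonal points $a$ and $c$, the points $b$ for which $(a,b,c)$ is positive form two connected components, the \emph{diamonds} of $a$ and $c$. A quadruple $(a,b,c,d)$ is \emph{positive} if its triples are positive and $b$ and $d$ lie in different diamonds of $a$ and $c$. A map from $\RP$ to $\bHn$ is \emph{positive} if it sends cyclically ordered quadruples, for either orientation, to positive quadruples.

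\begin{lemma}\label{lem:XYZ}
Let $a,b,c,d$ be isotropic vectors such that $\delta$ is positive on each of the six pairs. Set
\[
X=\delta(a,b)\delta(c,d)\ ,\quad Y=\delta(a,d)\delta(b,c)\ ,\quad Z=\delta(a,c)\delta(b,d)\ .
\]
Then $(X+Y-Z)^2\geq 4XY$. The quadruple of lines $(a,b,c,d)$ is positive if and only if $Z>X+Y$.
\end{lemma}

\begin{proof}
The space $F=\{a,c\}^\perp$ has signature $(1,n)$, and every vector decomposes as
\[
v=v_F+\frac{\delta(v,c)\,a+\delta(v,a)\,c}{\delta(a,c)}\ ,\qquad v_F\in F\ .
\]
An isotropic vector $v$ forms a positive triple with $a$ and $c$ exactly when $\bq(v_F)>0$. With the normalisation $\delta(a,v)=1$, the map $v\mapsto v_F$ identifies the two diamonds with the two opposite cones of positive vectors of $F$. The decomposition gives
\[
\delta(a,c)\,\bq(b_F)=2\delta(a,b)\delta(b,c)\ ,\qquad \delta(a,c)\scal{b_F,d_F}=X+Y-Z\ ,
\]
and a similar formula for $\bq(d_F)$. Hence $(a,b,c)$ is positive, and by symmetry so are the other triples. The inequality is the reversed Cauchy--Schwarz inequality for $b_F$ and $d_F$. Finally, these two vectors lie in opposite cones exactly when $\scal{b_F,d_F}<0$.
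\end{proof}

\begin{corollary}\label{cor:positive}
Let $\hat\xi$ be a continuous map from $\RP$ to the isotropic vectors, with $\delta(\hat\xi(s),\hat\xi(t))>0$ whenever $s\neq t$. Then its projectivisation is positive.
\end{corollary}

\begin{proof}
Fix three points $a$, $b$, $c$ of the image, and let $d$ run along the open arc from $c$ to $a$ which misses $b$. By the lemma, $X+Y-Z$ never vanishes, so its sign is constant. The function $X-Y$ is negative near $c$ and positive near $a$, so $X=Y$ somewhere. There $\vert 2X-Z\vert\geq 2X$ and $Z>0$, which forces $Z\geq 4X>X+Y$. Hence $Z>X+Y$ along the whole arc.
\end{proof}

\subsection{Quasisymmetric maps}\label{ss:qs}
The \emph{cross-ratios} on $\RP=\R\cup\{\infty\}$ and on $\bHn$ are
\[
[x,y,z,t]=\frac{(x-y)(z-t)}{(x-t)(z-y)}\ ,\qquad
\bb(x,y,z,t)=\frac{\delta(x,y)\delta(z,t)}{\delta(x,t)\delta(z,y)}\ ,
\]
the second one being computed on any representing vectors. For a map $\xi$ from $\RP$ to $\bHn$, we denote by $\bb_\xi$ the pull-back of $\bb$.

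\begin{definition}{\sc[Quasisymmetric map]}
Let $A,B>1$. A positive map $\xi$ from $\RP$ to $\bHn$ is \emph{$(A,B)$-quasisymmetric} if, for all quadruples of distinct points,
\[
A^{-1}\leq\vert[x,y,z,t]\vert\leq A\quad\Longrightarrow\quad B^{-1}\leq\vert\bb_\xi(x,y,z,t)\vert\leq B\ .
\]
It is \emph{quasisymmetric} if this holds for some $A$ and $B$.
\end{definition}

\begin{proposition}{\sc[Four point inequality]}\label{pro:four}
Let $L$ be a set of non-zero isotropic vectors on which $\delta\geq0$. If the projectivisation of $L$ is the image of a quasisymmetric map $\xi$, then it satisfies inequality \eqref{eq:four} for some $C$.
\end{proposition}

\begin{proof}
Let $\xi$ be $(A,B)$-quasisymmetric, and fix an integer $k$ with $A^k\geq 2$. Take four vectors of $L$ on distinct lines, and name them $a,b,c,d$ following the cyclic order of their preimages. This quadruple is positive, so Lemma \ref{lem:XYZ} applies and $Z$ is the largest of $X$, $Y$, $Z$. Relabelling only permutes these three numbers, so it suffices to prove $Z\leq B^k\max(X,Y)$.

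Choose a projective coordinate in which the preimages are $\infty,0,s,1$, with $0<s<1$. Exchanging $b$ and $d$ swaps $X$ with $Y$ and $s$ with $1-s$, so we may assume $s\geq\frac12$. Let $s_i=s^{i/k}$. Then $[\infty,s_i,0,s_{i+1}]=s^{1/k}$ belongs to $[A^{-1},1]$, and therefore
\[
\frac YZ=\bb_\xi(\infty,1,0,s)=\prod_{i=0}^{k-1}\big\vert\bb_\xi(\infty,s_i,0,s_{i+1})\big\vert\geq B^{-k}\ .\qedhere
\]
\end{proof}

\section{Maximal surfaces in pseudo-hyperbolic spaces}\label{s:max}

The results of this section are known in one form or another, see \cite{CTT,LTW,LT,SST}. We include their proofs, which are short. Here $\Sigma$ is any complete maximal surface, $U$ is a positive definite plane in $E$, and $\pi$ is the orthogonal projection onto $U$. Observe that $U^\perp$ is negative definite.

\subsection{Graphs and limit cones}

\begin{lemma}\label{lem:graph}
The surface $\Sigma$ is an embedded disk. Each of its two lifts to $\{\bq=-1\}$ is the graph of a smooth $1$-Lipschitz map $\phi:U\to U^\perp$, and $\delta(x,y)\geq 1$ for all $x,y$ in this lift.
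\end{lemma}

\begin{proof}
Lift the universal cover of $\Sigma$ to $\{\bq=-1\}$. Since $\vert\pi v\vert^2\geq\bq(v)$, the projection of this lift to $U$ is a local diffeomorphism which does not decrease lengths. By completeness it is a covering, hence a diffeomorphism. So the lift is the graph of a map $\phi$, which is $1$-Lipschitz because the graph is spacelike. This gives $2\delta(x,y)-2=\bq(x-y)\geq 0$. In particular the lift contains no pair of opposite points, and it embeds in $\Hn$.
\end{proof}

From now on we identify $\Sigma$ with one of its lifts, a properly embedded surface in $E$. The \emph{limit cone} $L=L(\Sigma)$ is the set of non-zero limits of sequences $t_kx_k$, where $t_k>0$ and $x_k$ leaves every compact subset of $\Sigma$. Its vectors are isotropic, its projectivisation is $\partial_\infty\Sigma$, and $\delta\geq0$ on $\Sigma\cup L$.

\begin{lemma}{\sc[Limit cone]}\label{lem:cone}
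A non-zero isotropic vector $v$ belongs to $L$ if and only if $\delta(v,x)\geq0$ for all $x$ in $\Sigma$. Moreover, $\pi$ is a bijection from $L$ to $U\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $p$ be a non-zero vector of $U$, and let $x_k$ be the point of $\Sigma$ above $kp$. The sequence $x_k/k$ is bounded, so it accumulates at a vector $w$ of $L$ with $\pi w=p$. Now let $v$ be any isotropic vector with $\pi v=p$ and $\delta(v,\cdot)\geq 0$ on $\Sigma$. Then $\bq(v-w)=2\delta(v,w)\geq0$, while $v-w$ lies in $U^\perp$. Thus $v=w$. Since $U^\perp$ contains no non-zero isotropic vector, both assertions follow.
\end{proof}

\subsection{Fundamental equations}
Let $D$ be the flat connection of $E$, $\nabla$ the induced connections and $\II$ the second fundamental form of $\Sigma$. For tangent vector fields, we have at a point $x$
\begin{equation}\label{eq:D}
D_XY=\nabla_XY+g(X,Y)\,x+\II(X,Y)\ .
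\end{equation}
The normal bundle is negative definite. Given an orthonormal tangent basis $(e_1,e_2)$, set $\alpha=\II(e_1,e_1)=-\II(e_2,e_2)$ and $\beta=\II(e_1,e_2)$. The Gauss equation and the Bochner formula of Appendix \ref{app} read
\begin{align}
K&=-1+\vert\alpha\vert^2+\vert\beta\vert^2\ ,\label{eq:gauss}\\
\Delta K&=4K(1+K)+\vert\nabla\II\vert^2+8\vert\alpha\wedge\beta\vert^2\ .\label{eq:bochner}
\end{align}

\subsection{Barbot surfaces and rigidity}

\begin{definition}{\sc[Barbot surface]}\label{def:barbot}
Let $z_1,\ldots,z_4$ be isotropic vectors with $\delta(z_1,z_3)=\delta(z_2,z_4)=\frac14$, the four other pairs being orthogonal. The \emph{Barbot surface} with \emph{vertices} $z_i$ is
\[
\left\{e^sz_1+e^tz_2+e^{-s}z_3+e^{-t}z_4\mid (s,t)\in\R^2\right\}\ .
\]
\end{definition}

This surface is maximal, its metric is $\frac12(\dd s^2+\dd t^2)$, and its limit cone contains the four vertices.

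\begin{proof}[Proof of Theorem \ref{theo:rigidity}]
Equation \eqref{eq:gauss} gives $K\geq-1$. We use Omori's principle \cite{Omori}: on a complete surface with curvature bounded below, a smooth function $h$ bounded below has a minimising sequence along which $\nabla h\to0$ and $\liminf\Delta h\geq0$. For $h=(2+K)^{-1/2}$, which takes values in $(0,1]$, equation \eqref{eq:bochner} gives
\[
\frac{4K(1+K)}{(2+K)^2}\leq h^4\Delta K=6\vert\nabla h\vert^2-2h\Delta h\ .
\]
Along Omori's sequence, $K$ tends to its supremum, possibly infinite, and the right hand side has non-positive upper limit. Hence $K\leq 0$.

Suppose that $K$ vanishes at a point. As $\Delta K\geq 4K$, Hopf's strong maximum principle \cite[Theorem 3.5]{GT} shows that $K=0$ everywhere. Then $\Sigma$ is a Euclidean plane, and \eqref{eq:bochner} gives $\nabla\II=0$ and $\alpha\wedge\beta=0$. We can thus choose Euclidean coordinates $(s,t)$ in which $\beta=0$ and $\alpha$ is a parallel unit normal field. The position vector $x$ satisfies
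\[
x_{ss}=x+\alpha\ ,\quad x_{tt}=x-\alpha\ ,\quad \alpha_s=x_s\ ,\quad\alpha_t=-x_t\ .
\]
So $P=\frac12(x+\alpha)$ depends only on $s$ and $Q=\frac12(x-\alpha)$ only on $t$, with $P''=2P$ and $Q''=2Q$. It follows that
\[
x=P+Q=\big(e^{\sqrt2s}z_1+e^{-\sqrt2s}z_3\big)+\big(e^{\sqrt2t}z_2+e^{-\sqrt2t}z_4\big)\ .
\]
The identities $\bq(P)=\bq(Q)=-\frac12$ and $\scal{P,Q}=0$ say that the $z_i$ are as in Definition \ref{def:barbot}.
\end{proof}

\subsection{Compactness}
Theorem \ref{theo:rigidity} and equation \eqref{eq:gauss} bound the second fundamental form, and this makes compactness routine.

\begin{proposition}\label{pro:compact}
Let $\Sigma_k$ be complete maximal surfaces, all tangent to $U$ at the same point $o$. A subsequence converges, as graphs over $U$ and smoothly on compact sets, to a complete maximal surface $\Sigma_\infty$. Along this subsequence,
\begin{enumerate}
\item the induced distances, seen as functions on $U\times U$, converge pointwise to that of $\Sigma_\infty$,
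\item every vector of $L(\Sigma_\infty)$ is a limit of vectors of $L(\Sigma_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along a unit speed geodesic of $\Sigma_k$ issuing from $o$, consider the frame of $E$ made of the position vector and of parallel orthonormal frames of the tangent and normal bundles. It solves a linear differential equation with uniformly bounded coefficients. Hence, on the intrinsic ball $B_k(R)$ of centre $o$ and radius $R$, these frames stay in a compact set independent of $k$. In particular $\pi(B_k(R))$ is uniformly bounded. It contains the disk of radius $R$ of $U$, since $\pi$ does not decrease lengths.

Parametrise $\Sigma_k$ by $x(p)=p+\phi_k(p)$. On this disk, $\phi_k$ is uniformly bounded and the metric $g_{ij}$ is uniformly positive definite. Let $\Pi(v)=v-\dd x(\pi v)$ be the projection onto $U^\perp$ along the tangent plane. Applying $\Pi$ to \eqref{eq:D}, then taking the trace, we get
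\[
\partial_{ij}\phi_k=\Pi\big(g_{ij}\,x+\II_{ij}\big)\ ,\qquad g^{ij}\partial_{ij}\phi_k=2\big(\phi_k-\dd\phi_k(p)\big)\ .
\]
The first equation bounds $\phi_k$ in $C^2$. The second one is then uniformly elliptic, with uniformly Lipschitz coefficients and right hand side. Iterating the interior Schauder estimates \cite[Chapter 6]{GT} bounds all derivatives on smaller disks. So a subsequence converges to an entire spacelike maximal graph $\Sigma_\infty$. For each $R$, the sets $\pi(B_k(R))$ lie in a fixed compact set, on which the metrics converge uniformly. Thus $\Sigma_\infty$ is complete and the distances converge.

Finally, given $v$ in $L(\Sigma_\infty)$, Lemma \ref{lem:cone} provides $v_k$ in $L(\Sigma_k)$ with $\pi v_k=\pi v$. These vectors are isotropic, hence bounded. Any accumulation point $w$ is isotropic, with $\pi w=\pi v$ and $\delta(w,\cdot)\geq0$ on $\Sigma_\infty$. By the same lemma, $w=v$.
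\end{proof}

\section{Gromov products along geodesics}\label{s:gromov}

In this section we prove Theorem \ref{theo:gromov}. We assume $K\leq-c\leq 0$ and set $\lambda=\sqrt{1-c}\leq1$. By the Gauss equation, $\vert\alpha\vert\leq\lambda$ and $\vert\beta\vert\leq\lambda$ in every orthonormal basis.

\subsection{A differential inequality}
Let $\gamma$ be a unit speed geodesic of $\Sigma$ with $\gamma(0)=y$. Complete $T=\gamma'$ to a parallel orthonormal frame $(T,\nu)$ of $\T\Sigma$ along $\gamma$. By \eqref{eq:D}, we have $T'=\gamma+\alpha$ and $\nu'=\beta$. We decompose the constant vector $y$ in this moving frame:
\begin{equation}\label{eq:dec}
y=u\,\gamma-p\,T-r\,\nu+N\ ,
\end{equation}
where $N$ is normal to $\Sigma$ and $u=\delta(y,\gamma)$, $p=\delta(y,T)$, $r=\delta(y,\nu)$. Differentiating these three functions, and writing that $\bq(y)=-1$, we obtain
\begin{gather}
u'=p\ ,\qquad p'=u-\scal{N,\alpha}\ ,\qquad r'=-\scal{N,\beta}\ ,\label{eq:ode}\\
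p^2-\vert N\vert^2=u^2-1-r^2\ .\label{eq:norm}
\end{gather}
At time $0$ we have $u=1$, while $p$, $r$ and $N$ vanish.

\begin{lemma}{\sc[Main lemma]}\label{lem:main}
At all times $t\geq0$, we have $\vert r\vert\leq\lambda u$ and $\vert N\vert\leq p\leq 2u$.
\end{lemma}

\begin{proof}
Near $0$ we have $p=t+O(t^2)$. On the other hand $N=O(t^2)$, since $N$ is the normal part of $y-\gamma(t)=-tT(t)+O(t^2)$. So $p>\vert N\vert$ for small positive $t$.

Suppose that $p>\vert N\vert$ on an interval $(0,t_0)$. On this interval $\vert r'\vert\leq\lambda\vert N\vert\leq\lambda u'$. Thus, at time $t_0$, we have $u>1$ and $\vert r\vert\leq\lambda(u-1)$, and \eqref{eq:norm} gives
\[
p^2-\vert N\vert^2\geq u^2-1-(u-1)^2=2(u-1)>0\ .
\]
So there is no first positive time at which $p=\vert N\vert$. It follows that $\vert N\vert\leq p$ and $\vert r\vert\leq\lambda(u-1)$ at all times.

Finally $p'\leq u+p$, so $(2u-p)'\geq p-u\geq-(2u-p)$. Hence $e^t(2u-p)$ is non-decreasing, and stays positive.
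\end{proof}

\subsection{Proof of Theorem \ref{theo:gromov}}
For $x$ in $\Sigma$, let $\Vert\cdot\Vert_x$ be the Euclidean norm on $E$ obtained by changing the sign of $\bq$ on the orthogonal of $\T_x\Sigma$ in $E$. Join $y$ to $x$ by a geodesic. At $x$, the lemma gives $\Vert y\Vert_x^2=u^2+p^2+r^2+\vert N\vert^2\leq10u^2$. It also gives $u'\leq2u$. Writing $d$ for the distance of $\Sigma$, we have shown
\begin{equation}\label{eq:bounds}
\Vert y\Vert_x\leq\sqrt{10}\,\delta(x,y)\ ,\qquad \delta(x,y)\leq e^{2d(x,y)}\ .
\end{equation}
The upper bound of the theorem follows:
\begin{equation}\label{eq:upper}
\delta(y,z)\leq\Vert y\Vert_x\Vert z\Vert_x\leq10\,\delta(y,x)\,\delta(x,z)\ .
\end{equation}

Assume now that $x$ lies on the geodesic from $y$ to $z$. We apply the lemma a second time, to the same geodesic run backwards from $z$, with the frame $(-T,\nu)$. At $x$ we get
\[
y=u\,x-p\,T-r\,\nu+N\ ,\qquad z=\tilde u\,x+\tilde p\,T-\tilde r\,\nu+\tilde N\ ,
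\]
where both sets of coefficients satisfy the lemma. Therefore
\begin{equation}\label{eq:lower}
\delta(y,z)=(u\tilde u-r\tilde r)+\big(p\tilde p-\scal{N,\tilde N}\big)\geq(1-\lambda^2)\,u\tilde u=c\,\delta(y,x)\,\delta(x,z)\ .
\end{equation}
This proves Theorem \ref{theo:gromov}.\qed

\section{Extension of uniformisation}\label{s:ext}

In this section we assume $K\leq-c<0$, and we prove Theorem \ref{theo:ext}.

\subsection{The uniformisation is biLipschitz}\label{ss:bilip}
We use the Ahlfors--Yau Schwarz lemma \cite{Yau}. Let $f$ be a holomorphic map between Riemann surfaces with conformal metrics $g_1$ and $g_2$. If $g_1$ is complete with curvature at least $-k_1$, where $k_1\geq0$, and $g_2$ has curvature at most $-k_2<0$, then $k_2f^*g_2\leq k_1g_1$.

Taking $k_1=0$ shows that the disk $\Sigma$ is not conformal to $\mathbb C$. We identify $\Sigma$ with $\Hd$ through any uniformisation, and denote by $g_0$ the hyperbolic metric. Since $-1\leq K\leq-c$, the lemma applies to the identity in both directions and gives
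\begin{equation}\label{eq:bilip}
g_0\leq g\leq c^{-1}g_0\ .
\end{equation}

\subsection{Gromov products at infinity}
For distinct points $a$ and $b$ of $\Hd\cup\bHd$, let $[a,b]$ be the hyperbolic geodesic between them. For $a$ in $\bHd$, let $L_a$ be the set of non-zero limits of sequences $t_kx_k$, where $t_k>0$ and $x_k$ tends to $a$. These sets are not empty, and their union is $L$. For $a$ in $\Hd=\Sigma$, we set $L_a=\{a\}$.

Inequality \eqref{eq:upper} and the first inequality of \eqref{eq:bounds} are homogeneous in $y$ and $z$, so they remain true for $y$ and $z$ in $\Sigma\cup L$. In particular $\delta(x,v)>0$ for $x$ in $\Sigma$ and $v$ in $L$. The lower bound extends as follows.

\begin{lemma}\label{lem:infinity}
For each $R>0$ there is $\epsilon$ in $(0,1)$, depending only on $c$ and $R$, with the following property. If $a\neq b$ and $x$ is within hyperbolic distance $R$ of $[a,b]$, then for all $v$ in $L_a$ and $w$ in $L_b$,
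\[
\epsilon\leq\frac{\delta(v,w)}{\delta(v,x)\,\delta(x,w)}\leq 10\ .
\]
\end{lemma}

\begin{proof}
By homogeneity and passage to the limit, it is enough to prove the lower bound for points $y$, $z$ of $\Sigma$, with $x$ within distance $R+1$ of $[y,z]$. By \eqref{eq:bilip}, the $g$-geodesic from $y$ to $z$ is a quasigeodesic of $\Hd$. By the Morse lemma \cite[Theorem III.H.1.7]{BH}, its Hausdorff distance to $[y,z]$ is bounded in terms of $c$. So it contains a point $x'$ with $d(x,x')\leq R'$, where $R'$ depends only on $c$ and $R$. Inequalities \eqref{eq:upper} and \eqref{eq:bounds} give $\delta(y,x)\leq10e^{2R'}\delta(y,x')$, and likewise for $z$. We conclude by applying \eqref{eq:lower} at $x'$, with $\epsilon=c\,(10e^{2R'})^{-2}$.
\end{proof}

\subsection{The boundary map}

\begin{proposition}\label{pro:ray}
For every $a$ in $\bHd$, the set $L_a$ is a single ray.
\end{proposition}

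\begin{proof}
Fix a point $o$ of $\Sigma$, and let $\epsilon$ be given by Lemma \ref{lem:infinity} for $R=1$.

\medskip
\noindent{\sc First step:} \emph{for $b$ in $\bHd$, vectors $v$ in $L_a$ and $w$ in $L_b$ are orthogonal if and only if $a=b$.}

If $a\neq b$, Lemma \ref{lem:infinity} gives $\delta(v,w)>0$. If $a=b$, let $m$ tend to $a$ along $[o,a]$. Then $\delta(o,m)$ tends to infinity, by \eqref{eq:bounds} and because $\Sigma$ is properly embedded. Since $\epsilon\,\delta(o,m)\delta(m,v)\leq\delta(o,v)$, we see that $\delta(m,v)$ tends to $0$, and so does $\delta(m,w)$. Hence $0\leq\delta(v,w)\leq10\,\delta(v,m)\delta(m,w)$ forces $\delta(v,w)=0$.

\medskip
\noindent{\sc Second step:} \emph{for $v$ and $w$ in $L_a$, the number $\mu(v,w)=\inf_{x\in\Sigma}\delta(x,v)/\delta(x,w)$ is positive.}

Given $x$, choose $m$ on $[o,a]$ within hyperbolic distance $1$ of $[x,a]$. Applying Lemma \ref{lem:infinity} at $m$ to these two geodesics, we obtain
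\[
\frac{\epsilon}{10}\cdot\frac{\delta(x,m)}{\delta(o,m)}\leq\frac{\delta(x,v)}{\delta(o,v)}\leq\frac{10}{\epsilon}\cdot\frac{\delta(x,m)}{\delta(o,m)}\ .
\]
The same bounds hold for $w$. Thus $\mu(v,w)\geq(\epsilon/10)^2\,\delta(o,v)/\delta(o,w)$.

\medskip
\noindent{\sc Third step:} \emph{for $v$ and $w$ in $L_a$, we have $v=\mu(v,w)\,w$.}

Suppose that $v'=v-\mu(v,w)\,w$ is not zero. By the first step, $v'$ is isotropic and orthogonal to $w$. By the definition of $\mu$, we have $\delta(v',\cdot)\geq0$ on $\Sigma$. Lemma \ref{lem:cone} shows that $v'$ belongs to $L$, and then the first step shows that it belongs to $L_a$. But $\mu(v',w)=0$, which contradicts the second step.
\end{proof}

\subsection{Proof of Theorem \ref{theo:ext}}
Let $\hat\xi(a)$ be the vector of the ray $L_a$ with $\delta(o,\hat\xi(a))=1$. By \eqref{eq:bounds}, the map $x\mapsto x/\delta(o,x)$ is bounded on $\Sigma$. Its only accumulation value as $x$ tends to $a$ is $\hat\xi(a)$, so $\hat\xi$ extends it continuously to the closed disk. After projectivisation, we obtain a continuous extension of the uniformisation, whose boundary value $\xi$ has image $\partial_\infty\Sigma$. Since $\delta(\hat\xi(a),\hat\xi(b))>0$ for $a\neq b$, the map $\xi$ is injective, hence a homeomorphism onto its image. It is positive by Corollary \ref{cor:positive}.

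Now suppose that $A^{-1}\leq\vert[a_1,a_2,a_3,a_4]\vert\leq A$. In the upper half-plane, we may assume that $a_1=\infty$, $a_3=0$ and $\vert a_2\vert=1$, so that $A^{-1}\leq\vert a_4\vert\leq A$. By compactness, the point $x=\sqrt{-1}$ is within a distance $R$, depending only on $A$, of the four geodesics $[a_1,a_2]$, $[a_3,a_4]$, $[a_1,a_4]$ and $[a_3,a_2]$. Let $\rho_{ij}$ be the ratio of Lemma \ref{lem:infinity} at $x$ for the vectors $\hat\xi(a_i)$ and $\hat\xi(a_j)$. Then
\[
\bb_\xi(a_1,a_2,a_3,a_4)=\frac{\rho_{12}\,\rho_{34}}{\rho_{14}\,\rho_{32}}\ ,
\]
and each of the four factors lies between $\epsilon$ and $10$. So $\xi$ is $(A,B)$-quasisymmetric with $B=100\,\epsilon^{-2}$.\qed

\section{Characterisations of quasiperiodicity}\label{s:char}

We now prove Theorem \ref{theo:main}, by showing that item \eqref{it:K} implies all the others and is implied by each of them.

\subsection{Uniformly negative curvature}
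Assume \eqref{it:K}. The curvature at the marked point is a continuous $\G$-invariant function on $\MH$ which vanishes on Barbot surfaces. This gives \eqref{it:QP}. Paragraph \ref{ss:bilip} gives \eqref{it:BL}, and Theorem \ref{theo:ext} gives \eqref{it:QS}.

Moreover, for any $\Sigma$, item \eqref{it:BL} implies \eqref{it:GH}, since Gromov hyperbolicity of geodesic spaces is invariant under quasi-isometries \cite[Theorem III.H.1.9]{BH}. Likewise \eqref{it:QS} implies \eqref{it:FP}, by Proposition \ref{pro:four} applied to the limit cone.

\subsection{The Barbot limit}
It remains to show that if \eqref{it:K} fails, then so do \eqref{it:QP}, \eqref{it:GH} and \eqref{it:FP}. In this case $n\geq1$ and, since $K\leq0$, there are points $x_k$ of $\Sigma$ with $K(x_k)\to0$. Choose $g_k$ in $\G$ sending $x_k$ to a fixed point $o$ and $\T_{x_k}\Sigma$ to a fixed plane $U$. By Proposition \ref{pro:compact}, the surfaces $\Sigma_k=g_k\Sigma$ subconverge to a complete maximal surface $\Sigma_\infty$, whose curvature vanishes at $o$. By Theorem \ref{theo:rigidity}, $\Sigma_\infty$ is a Barbot surface. So \eqref{it:QP} fails.

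Gromov hyperbolicity with a given constant is a closed condition on the mutual distances of four points \cite[Proposition III.H.1.22]{BH}. If $\Sigma$ satisfied it, then by Proposition \ref{pro:compact} so would the Euclidean plane $\Sigma_\infty$. So \eqref{it:GH} fails.

Finally, by the same proposition, the vertices $z_1,\ldots,z_4$ of $\Sigma_\infty$ are limits of vectors of $L(\Sigma_k)$, which lie on distinct lines for large $k$. If $\partial_\infty\Sigma$ satisfied \eqref{eq:four}, so would every $\partial_\infty\Sigma_k$, with the same constant. In the limit we would get
\[
\tfrac1{16}=\delta(z_1,z_3)\delta(z_2,z_4)\leq C\big(\delta(z_1,z_2)\delta(z_3,z_4)+\delta(z_1,z_4)\delta(z_2,z_3)\big)=0\ .
\]
So \eqref{it:FP} fails, and Theorem \ref{theo:main} is proved.\qed

\begin{rmk}
In \cite{LT}, a Barbot surface is defined by its limit curve, which is required to be a \emph{Barbot crown}: a quadrilateral of isotropic segments, like the limit curve in Definition \ref{def:barbot}. The two definitions agree by the uniqueness theorem of \cite{LTW}, but Theorem \ref{theo:main} holds for either one without that result. Indeed, the surface $\Sigma_\infty$ above is bounded by a crown. Conversely, a limit of surfaces with $K\leq-c<0$ satisfies the same bound, so by Theorem \ref{theo:ext} its limit curve contains no isotropic segment.
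\end{rmk}

\appendix
\section{The Bochner formula}\label{app}

We derive equation \eqref{eq:bochner}, a classical identity of Simons type which also appears in \cite{LT}. Equip the normal bundle with the positive definite metric $(\cdot,\cdot)=-\scal{\cdot,\cdot}$, denote its curvature by $R^N$, and write $h_{ij}=\II(e_i,e_j)$.

By the Codazzi equation, $\nabla\II$ is totally symmetric. Since $\II$ is trace free, it is also divergence free. Commuting derivatives, we get
\[
\sum_k\nabla_k\nabla_kh_{ij}=\sum_k[\nabla_k,\nabla_i]\,h_{kj}=2Kh_{ij}+\sum_kR^N(e_k,e_i)\,h_{kj}\ .
\]
Pairing with $h_{ij}$ and summing gives
\[
\tfrac12\Delta\vert\II\vert^2=\vert\nabla\II\vert^2+2K\vert\II\vert^2+4\big(R^N(e_1,e_2)\alpha,\beta\big)\ .
\]
A normal field $\eta$ satisfies $D_{e_i}\eta=\nabla_{e_i}\eta+\sum_j(h_{ij},\eta)\,e_j$. The flatness of $D$ then yields the Ricci equation
\[
R^N(e_1,e_2)\eta=\sum_j\big((h_{1j},\eta)\,h_{2j}-(h_{2j},\eta)\,h_{1j}\big)=2(\alpha,\eta)\,\beta-2(\beta,\eta)\,\alpha\ .
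\]
Hence $(R^N(e_1,e_2)\alpha,\beta)=2\vert\alpha\wedge\beta\vert^2$, where $\vert\alpha\wedge\beta\vert^2=\vert\alpha\vert^2\vert\beta\vert^2-(\alpha,\beta)^2$. Since $\vert\II\vert^2=2(1+K)$ by the Gauss equation, formula \eqref{eq:bochner} follows.

\end{document}
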